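\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand\BC{\mathbb C}
\newcommand\BR{\mathbb R}
\newcommand\BQ{\mathbb Q}
\newcommand\bfa{\mathbf a}
\newcommand\bfm{\mathbf m}
\newcommand\bfn{\mathbf n}
\newcommand\bfp{\mathbf p}
\newcommand\bfq{\mathbf q}
\newcommand\bfw{\mathbf w}
\newcommand\bfx{\mathbf x}
\newcommand\bfy{\mathbf y}
\newcommand\bfz{\mathbf z}
\newcommand\inv{^{-1}}
\newcommand\id{\mathrm{id}}

\begin{document}
\title[A normal form for simplicial polynomials]
{A normal form for simplicial polar weighted homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed polynomial, simplicial polynomial, Milnor fibration}
\subjclass[2020]{14J17, 32S55}

\begin{abstract}
A theorem of Oka identifies, on the complex torus, the Milnor fibration of a
simplicial mixed polynomial with that of a Laurent polynomial. We prove it
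in a few lines, for any number of monomials, by giving coordinates in which
the two polynomials are the same function. We also obtain the topology of
the fiber from an explicit homotopy, without the theory of non-degenerate
hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let
\[
 f(\bfz,\bar\bfz)=u_1+\dots+u_s,\qquad
 u_j=c_j\,\bfz^{\bfn_j}\bar\bfz^{\bfm_j},\quad c_j\in\BC^*,
\]
be a mixed polynomial in $\bfz=(z_1,\dots,z_n)$ with $s\ge1$ terms. Write
$N$ and $M$ for the $s\times n$ matrices with rows $\bfn_j$ and $\bfm_j$.
One says that $f$ is {\em polar weighted homogeneous} when
\begin{equation}\label{weights}
 (\bfn_j+\bfm_j)\cdot\bfq=m_r,\qquad (\bfn_j-\bfm_j)\cdot\bfp=m_p
 \qquad (j=1,\dots,s)
\end{equation}
for some primitive integer vectors $\bfq,\bfp$ and non-zero integers
$m_r,m_p$. After a change of signs we may take $m_p>0$. This class goes back
to Ruas--Seade--Verjovsky \cite{RSV} and Cisneros-Molina \cite{Molina}.
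Following Oka \cite{Oka}, we call $f$ {\em simplicial} when both $N+M$ and
$N-M$ have rank $s$, and we attach to it the {\em associated Laurent
polynomial}
\[
 \hat f(\bfw)=\sum_{j=1}^s c_j\,\bfw^{\bfn_j-\bfm_j}.
\]

The main theorem of \cite{Oka} (Theorem 10 there) says that a simplicial $f$
and $\hat f$ define isomorphic Milnor fibrations on $\BC^{*n}$. The only
proof we know of is the original one, to which later work such as \cite{IKO}
refers. It equates the monomials of $f$ and $\hat f$, solves the resulting
system for the absolute values of the $w_i$, and then compares the
monodromies. It is written for $s=n$. To reach $s<n$ one adds dummy monomials
which make $N+M$ and $N-M$ invertible at the same time, as in
\cite[Lemma 7]{Oka}.

In this note we treat each polynomial by itself. We take as coordinates
{\em the arguments of the variables and the absolute values of the
monomials}. The matrix $N+M$ then disappears from the formula for $f$, and
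Oka's theorem can be read off for all $s\le n$ at once (Theorem \ref{main}).
The idea of keeping the arguments and changing the absolute values belongs to
\cite{RSV} and \cite{Oka}, and for $s=n$ our map is Oka's. As his proof is
already short, the saving at this step is modest.

More is saved in passing from there to the topology of the fiber
$F=f\inv(1)$. In \cite{Oka} this rests on a Lefschetz type theorem and an
Euler characteristic formula for non-degenerate hypersurfaces
\cite{OkaBook}, followed by a double induction. We replace these by one
homotopy (Theorem \ref{model}).

\section{Polar weighted homogeneous polynomials}
Here we fix notation and recall the objects which Theorem \ref{main}
compares. They are standard \cite{RSV,Molina,Oka}.

\subsection{Notation}
Put $T^n=(S^1)^n\subset\BC^{*n}$ and $\BR^+=(0,\infty)$. Products, quotients,
absolute values, $\exp$ and $\log$ of vectors are taken coordinatewise. For
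instance $|\bfz|=(|z_1|,\dots,|z_n|)$. For $I\subset\{1,\dots,n\}$, let
$\BC^{*I}$ consist of the points whose non-zero coordinates are exactly those
indexed by $I$, and let $f^I$ be the result of putting $z_i=0$ in $f$ for all
$i\notin I$. We write
\[
 F^{*I}=F\cap\BC^{*I},\qquad F^*=F\cap\BC^{*n},\qquad
 \hat F^*=\hat f\inv(1)\subset\BC^{*n}.
\]

\subsection{Milnor fibration}
For $\tau\in\BC$ put
\[
 \gamma(\tau)=\exp\Bigl(\frac{\Re\tau}{m_r}\,\bfq
 +i\,\frac{\Im\tau}{m_p}\,\bfp\Bigr)\in\BC^{*n}.
\]
By (\ref{weights}), the substitution $\bfz\mapsto\gamma(\tau)\bfz$ multiplies
every $u_j$, and hence $f$, by $e^\tau$. So
$(\alpha,\bfz)\mapsto\gamma(\log\alpha)\bfz$, with $\bfz\in F$, trivializes
$f$ over any disc in $\BC^*$, and it respects each $\BC^{*I}$. This gives the
Milnor fibration. Its canonical monodromy is
\[
 h(\bfz)=\omega\bfz,\qquad \omega=\exp(2\pi i\,\bfp/m_p)\in T^n .
\]
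For $\hat f$ one uses $\exp(\tau\bfp/m_p)$ in place of $\gamma(\tau)$, and the
canonical monodromy is $\hat h(\bfw)=\omega\bfw$.

\section{Topology of simplicial hypersurfaces}
From now on $f$ is a simplicial polar weighted homogeneous polynomial, with
any number $s\le n$ of terms.

\subsection{Normal form and the comparison of fibrations}
\begin{Theorem}[{\cite[Theorem 10]{Oka}}]\label{main}
There is a canonical real analytic diffeomorphism $\varphi$ of $\BC^{*n}$
such that
\[
 \hat f\circ\varphi=f,\qquad
 \varphi(\eta\bfz)=\eta\,\varphi(\bfz)\quad(\eta\in T^n).
\]
In particular $\varphi$ is an isomorphism of Milnor fibrations
\[
\begin{CD}
 \BC^{*n}\setminus f\inv(0) @>{f}>> \BC^*\\
 @V{\varphi}VV @VV{\id}V\\
 \BC^{*n}\setminus\hat f\inv(0) @>{\hat f}>> \BC^*
\end{CD}
\]
with $\varphi(F^*)=\hat F^*$ and $\varphi\circ h=\hat h\circ\varphi$.
\end{Theorem}

\begin{proof}
Extend the vectors $\bfa_j=\bfn_j+\bfm_j$, $j\le s$, to a basis
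$\bfa_1,\dots,\bfa_n$ of $\BR^n$, appending each time the first standard unit
vector not yet in the span. Then
\[
 \Psi:\BC^{*n}\to T^n\times(\BR^+)^n,\qquad
 \bfz\mapsto(\xi;\rho)=
 \bigl(\bfz/|\bfz|\,;\ |\bfz|^{\bfa_1},\dots,|\bfz|^{\bfa_n}\bigr)
\]
is a real analytic diffeomorphism, because the $\log\rho_j$ are $n$
independent linear forms in $\log|\bfz|$. In these coordinates $f$ is
\[
 \sum_{j=1}^s c_j\,\rho_j\,\xi^{\bfn_j-\bfm_j}.
\]
The same rule, applied to the vectors $\bfn_j-\bfm_j$, gives coordinates
$\hat\Psi$ in which $\hat f$ is this same function. In both systems,
multiplication by $\eta\in T^n$ is $(\xi;\rho)\mapsto(\eta\xi;\rho)$, and the
monodromy is the case $\eta=\omega$. Take $\varphi=\hat\Psi\inv\circ\Psi$.
\end{proof}

\subsubsection{Remark}
1. The map $\varphi$ is determined by the exponent vectors. It does not depend
on the coefficients, on the weights, or on the order of the terms. For $s=n$
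nothing is appended, and $\varphi$ is the only map which keeps the arguments
and matches the terms of $f$ with those of $\hat f$. It is therefore the
canonical map of \cite{Oka}. For $s<n$, where \cite{Oka} singles out no
particular map, our rule uses the given order of the variables. For example,
$f=z_1\bar z_2$ gives $\varphi(\bfz)=(z_1,1/\bar z_2)$.

2. A non-zero $f^I$ is simplicial in the variables $z_i$, $i\in I$, since its
exponents are among those of $f$. So Theorem \ref{main} applies to every
non-empty stratum $F^{*I}$.

\subsection{A homotopy model of the fiber}
Consider the closed set
\[
 Z=\{\bfz\in\BC^n\mid u_j(\bfz)\in(-\infty,0]\ \text{ for } j=1,\dots,s\}.
\]
It is invariant under $h$ and disjoint from $F$.

\begin{Theorem}\label{model}
The inclusions $F\hookrightarrow\BC^n\setminus Z$ and
$F^{*I}\hookrightarrow\BC^{*I}\setminus Z$ are homotopy equivalences.
\end{Theorem}

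\begin{proof}
Put $W=\{\Re f>0\}$, so that $F\subset W\subset\BC^n\setminus Z$. Below,
$\log$ is the principal branch on the right half plane and
$0\le\lambda\le1$. The homotopy
$\bfz\mapsto\gamma(-\lambda\log f(\bfz))\,\bfz$ changes the value $f$ into
$f^{1-\lambda}$, so it is a deformation retraction of $W$ onto $F$. It remains
to push $\BC^n\setminus Z$ into $W$.

As $f$ is simplicial, the real linear map
\[
 \BC^n\to\BC^s,\qquad \bfx+i\bfy\mapsto(N+M)\bfx+i(N-M)\bfy
\]
has a real linear right inverse $R$. For all $\tau\in\BC^s$ and
$\bfz\in\BC^n$ we then have
$u_j(\exp(R\tau)\,\bfz)=e^{\tau_j}u_j(\bfz)$. On $\BC^n\setminus Z$ put
\[
 \kappa=\frac{1+|f|}{\sum_{j}|u_j|\,(|u_j|+\Re u_j)},\qquad
 g_j=1+\lambda\kappa\,(|u_j|+\bar u_j).
\]
The denominator of $\kappa$ is positive off $Z$, and $\Re g_j\ge1$. Hence
\[
 H_\lambda(\bfz)=\exp\bigl(R(\log g_1,\dots,\log g_s)\bigr)\,\bfz
\]
is continuous in $(\lambda,\bfz)$, with $H_0=\id$, and
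\begin{equation}\label{push}
 u_j\circ H_\lambda=g_ju_j=u_j+\lambda\kappa\,|u_j|\,(u_j+|u_j|).
\end{equation}
The right side is a positive multiple of $u_j$ plus a non-negative real
number. It avoids $(-\infty,0]$ whenever $u_j$ does, so $H_\lambda$ maps
$\BC^n\setminus Z$ into itself. Summing the real parts of (\ref{push}) gives
\[
 \Re f\circ H_\lambda=\Re f+\lambda(1+|f|).
\]
Thus $H_\lambda(W)\subset W$ and $H_1(\BC^n\setminus Z)\subset W$, and $H_1$
is a homotopy inverse of $W\hookrightarrow\BC^n\setminus Z$. Both homotopies
multiply the coordinates by non-zero numbers, so they restrict to each
$\BC^{*I}$.
\end{proof}

\subsection{Euler characteristic and zeta function}
Put $d=|\det(N-M)|$ if $s=n$, and $d=0$ if $s<n$. The zeta function of
$h:F^*\to F^*$ is
\[
 \zeta^*(t)=\prod_j\det\bigl(1-t\,h_*\mid H_j(F^*;\BQ)\bigr)^{(-1)^{j+1}}
 =\exp\sum_{k\ge1}\Lambda(h^k)\frac{t^k}{k},
\]
where $\Lambda$ is the Lefschetz number.

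\begin{Corollary}[{cf.\ \cite[Corollary 11]{Oka}}]\label{stratum}
The stratum $F^*$ is homotopy equivalent to a compact polyhedron of dimension
$n-1$, and the pair $(\BC^{*n},F^*)$ is $(s-1)$-connected. Moreover
\[
 \chi(F^*)=(-1)^{n-1}d,\qquad \zeta^*(t)=(1-t^{m_p})^{(-1)^nd/m_p}.
\]
\end{Corollary}

\begin{proof}
Define $\beta:T^n\to T^s$ by
$\beta(\xi)=\bigl((c_j/|c_j|)\,\xi^{\bfn_j-\bfm_j}\bigr)_{j}$. This is a
translate of a surjective homomorphism, hence a fiber bundle. Its fiber has
$d$ points if $s=n$, and is a disjoint union of tori of positive dimension if
$s<n$. In both cases the fiber has Euler characteristic $d$.

A point $\bfz\in\BC^{*n}$ lies in $Z$ exactly when
$\beta(\bfz/|\bfz|)=(-1,\dots,-1)$. The complement of this point in $T^s$
deformation retracts onto the $(s-1)$-skeleton $K$, which consists of the
points with some coordinate equal to $1$. Put $X=\beta\inv(K)$. By Theorem
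\ref{model} and homotopy lifting, the inclusions
\[
 F^*\hookrightarrow\BC^{*n}\setminus Z\hookleftarrow X
\]
are homotopy equivalences. They commute with $h$.

Now $X$ is a finite union of translated subtori of codimension one in $T^n$,
so it is a compact polyhedron of dimension $n-1$. The torus $T^s$ is $K$ with
one $s$-cell attached. Hence $(T^s,K)$ is $(s-1)$-connected, and so are
$(T^n,X)$ and $(\BC^{*n},F^*)$. For the same reason $\chi(K)=(-1)^{s-1}$,
which gives $\chi(X)=(-1)^{s-1}d=(-1)^{n-1}d$.

Finally $\omega$ has order $m_p$, because $\bfp$ is primitive. So $h^k$ is the
identity of $X$ if $m_p$ divides $k$, and has no fixed point otherwise. By the
Lefschetz fixed point theorem $\Lambda(h^k)$ is $\chi(X)$ or $0$ accordingly,
and $\zeta^*(t)=(1-t^{m_p})^{-\chi(X)/m_p}$.
\end{proof}

\subsubsection{Remark}
For $s=n$ the proof shows that $F^*$ is homotopy equivalent to $T^n$ with $d$
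points removed. For Laurent polynomials this picture is known from the study
of coamoebas: see \cite[Proposition 2.2]{Sheridan} for the linear case and
\cite{KZ,Arnal} for its coverings. Deforming the terms $u_j$ separately is an
idea used by Pham \cite{Pham} for sums of powers. The map $R$ makes it
available when the terms share variables.

\section{Connectivity of the fiber}
We call $f$ {\em $k$-convenient} when $f^I\not\equiv0$ for every $I$ with
$|I|\ge n-k$. By Theorem \ref{model}, the connectivity of $F$ is a matter of
general position.

\begin{Theorem}[{cf.\ \cite[Theorem 13]{Oka}}]\label{conn}
If $f$ is $k$-convenient, then $F$ is $\min(k,s-2)$-connected.
\end{Theorem}

\begin{proof}
Let $s_I$ be the number of terms of $f^I$. Their arguments define a submersion
$\BC^{*I}\to T^{s_I}$, and $Z\cap\BC^{*I}$ is one of its fibers. So
$Z\cap\BC^{*I}$ is a submanifold of $\BC^n$ of real codimension
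$s_I+2(n-|I|)$. For $|I|=n$ this is $s$. Let $|I|<n$. We can make $f$ vanish
identically by setting to zero the variables outside $I$ and one variable from
each term of $f^I$. Hence $s_I+n-|I|\ge k+1$, and the codimension is at least
$k+2$.

Let $0\le\ell\le\min(k,s-2)$. A smooth map $S^\ell\to\BC^n\setminus Z$ extends
to a smooth map $D^{\ell+1}\to\BC^n$. All the above codimensions exceed
$\ell+1$, so by Sard's theorem almost every translate of the extension misses
$Z$. As $Z$ is closed, a small translation does not change the homotopy class
of the boundary map. This class is therefore trivial, and Theorem \ref{model}
finishes the proof.
\end{proof}

\subsection{Examples}
1. For $s=n$, Theorem \ref{conn} gives the bound $\min(k,n-2)$ of \cite{Oka}.
(The definition of convenience is printed there with $|I|\ge k$, but the
examples there use $|I|\ge n-k$.) For $s<n$ one cannot replace $s-2$ by $n-2$.
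Indeed $z_1^2+z_2^2$ is $1$-convenient on $\BC^3$, while its fiber
$\BC^*\times\BC$ is not simply connected.

2. Let $f=z_1^{a_1}\bar z_2+z_2^{a_2}\bar z_3+z_3^{a_3}\bar z_1$ with
$a_1a_2a_3\ge2$. Then $\det(N\pm M)=a_1a_2a_3\pm1$ and $f$ is $1$-convenient.
So $F^*$ is homotopy equivalent to $T^3$ with $a_1a_2a_3-1$ points removed,
and $F$ is simply connected.

\end{document}
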